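\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm,top=2.7cm,bottom=2.7cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\osc}{\operatornamewithlimits{osc}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\title[Wiener's estimate for double-phase diffusion]{A short proof of the fine boundary estimate for degenerate double-phase diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the Wiener-type boundary estimate of Ciani, Henriques and Skrypnik for degenerate parabolic double-phase equations. The proof uses neither a Harnack inequality nor a comparison principle. An induction on the truncation level converts capacity into measure, and the final iteration runs on standard parabolic cylinders. The estimate is obtained without its additive remainder.
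\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Consider a diffusion whose power law switches between two exponents, according to whether a coefficient $a(x,t)\ge0$, the phase, vanishes or not. The model is
\[
\partial_tu-\dive\Big(\big(|\nabla u|^{p-2}+a(x,t)|\nabla u|^{q-2}\big)\nabla u\Big)=0
\quad\text{in }\Omega_T=\Omega\times(0,T],\qquad 2<p<q,
\]
with $\Omega\subset\R^N$ open and bounded. Ciani, Henriques and Skrypnik \cite[Theorem 1.1]{CHS} estimated how fast a bounded solution approaches its datum at a point of the lateral boundary. The rate is given by a Wiener integral, built on the $p$-capacity where the phase vanishes and on the $q$-capacity where it does not. The purpose of this note is to derive their theorem from a single energy inequality and the inequalities of Sobolev and Poincar\'e.

\subsection{Earlier Work on Fine Boundary Regularity}
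Double-phase energies go back to Zhikov \cite{Zh}; see \cite{CM} for the regularity of their bounded minimizers. Wiener's test \cite{Wi} was shown to be sufficient for the $p$-Laplacian by Maz'ya \cite{Ma}, and for quasilinear elliptic equations by Gariepy and Ziemer \cite{GZ}. For degenerate parabolic equations of $p$-growth, Skrypnik \cite{Sk} obtained sufficiency by means of the comparison principle. Gianazza and Liao \cite{GL} proved a decay estimate under structure conditions alone; the singular case is treated in \cite{GLL}. Recently Avelin and Parviainen \cite{AP} characterized the regular points of the model $p$-parabolic equation in general space-time domains, using comparison and, for $p>2$, the weak Harnack inequality.

The works closest to ours are \cite{CHS} and \cite{GL}, which follow a common scheme. A reverse H\"older inequality bounds the capacity by a spatial mean of a supersolution. The weak Harnack inequality, of Kuusi \cite{Ku} for $p$-growth and of Savchenko, Skrypnik and Yevgenieva \cite{SSY} for double-phase growth, turns the mean into an infimum. A decay estimate carries the infimum to the required time. Finally, a subsequence of radii is selected so that the intrinsic cylinders are nested. The weak Harnack inequality is the deepest of these steps, and both papers quote it.

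\subsection{Setting of the Problem}
Let $S_T=\partial\Omega\times(0,T]$ and $f\in L^q(0,T;W^{1,q}(\Omega))\cap C(\overline{\Omega_T})$. We study bounded weak solutions of
\begin{equation}\label{pb}
\partial_tu-\dive\A(x,t,\nabla u)=0\quad\text{in }\Omega_T,\qquad u=f\quad\text{on }S_T.
\end{equation}
The initial values play no role. The Carath\'eodory field $\A$ satisfies
\begin{equation}\label{structure}
\A(x,t,\xi)\cdot\xi\ge C_1\varphi(x,t,|\xi|),\qquad
|\A(x,t,\xi)|\le C_2\frac{\varphi(x,t,|\xi|)}{|\xi|},
\end{equation}
where $\varphi(x,t,s)=s^p+a(x,t)s^q$, $2<p<q$ and $a\ge0$. We fix $(x_o,t_o)\in S_T$ and assume, as in \cite{CHS}, that
\begin{equation}\label{phase}
\osc_{B_r(x_o)\times(t_o-r^2,\,t_o+r^2)}a\le A_or^{q-p}\qquad\text{for }0<r<R_o.
\end{equation}
To treat the two cases together, we write $a_o=a(x_o,t_o)$ and set
\[
\begin{array}{lllll}
m=p,& b=1,& \lambda=1,& \bar R=\min\{R_o,\sqrt{t_o}\},&\text{if }a_o=0,\\[3pt]
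m=q,& b=a_o,& \lambda=\max\{1,a_o^{-\frac1{q-p}}\},&
\bar R=\min\big\{R_o,\sqrt{t_o},(\frac{a_o}{2A_o})^{\frac1{q-p}}\big\},&\text{if }a_o>0.
\end{array}
\]
For a compact subset $K$ of a ball $B$, the capacity $\C_m(K;B)$ is the infimum of $\int_B|\nabla\psi|^m\,dx$ over all $\psi\in C_o^\infty(B)$ with $\psi\ge1$ on $K$. We put
\[
\delta(r)=\bigg(\frac{\C_m(\overline{B_r(x_o)}\setminus\Omega;B_{2r}(x_o))}{\C_m(\overline{B_r(x_o)};B_{2r}(x_o))}\bigg)^{\frac1{m-1}},
\qquad Q_r=B_r(x_o)\times(t_o-r^2,t_o].
\]

\subsection{Main Result and Consequences}
The data are $N,p,q,C_1,C_2,A_o$ and $M=\sup_{\Omega_T}|u|$.

\begin{theorem}\label{main}
Let $u$ be a bounded weak solution to \eqref{pb}--\eqref{phase}, with $\omega_0=\osc_{\Omega_T}u>0$, and assume
\begin{equation}\label{wiener}
\int_0^1\delta(s)\frac{ds}{s}=\infty.
\end{equation}
There is $\gamma>0$, depending only on the data, with the following property. Take any positive $\rho_1<\min\{\bar R,\omega_0/(16\lambda)\}$, and take $\rho_2<\rho_1$ such that $\int_{\rho_2}^{\rho_1}\delta(s)\frac{ds}s=\gamma\log12$. Then for one of the two radii $\rho_0\in\{\rho_1,\rho_2\}$, and for all $0<\rho\le\rho_0$,
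\begin{equation}\label{inclusion}
B_\rho(x_o)\times(t_o-\rho^m\omega_0^{2-m},t_o]\subset Q_\rho\subset Q_{\rho_0}
\end{equation}
and
\begin{equation}\label{mainest}
\osc_{Q_\rho\cap\Omega_T}u\le\omega_0\exp\bigg\{-\frac1\gamma\int_\rho^{\rho_0}\delta(s)\frac{ds}s\bigg\}+\osc_{Q_{\rho_0}\cap S_T}f.
\end{equation}
\end{theorem}

This gives both cases of \cite[Theorem 1.1]{CHS}, with $\eta_0=\rho_0^2$ and $\gamma^*=1$ in the notation of that paper. The estimate there is stated on the smallest cylinder in \eqref{inclusion}, and it has the further term $\hat\gamma\rho_0^{\epsilon/(m-2)}$ on the right-hand side. We deduce Theorem \ref{main} from an estimate that holds at all small radii and does not require \eqref{wiener}. Write
\[
\omega(r)=\osc_{Q_r\cap\Omega_T}u,\qquad\omega_f(r)=\osc_{Q_r\cap S_T}f.
\]

\begin{theorem}\label{local}
Let $u$ be a bounded weak solution to \eqref{pb}--\eqref{phase}. There is $\gamma>0$, depending only on the data, such that for all $0<\rho\le r<\bar R$
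\begin{equation}\label{localest}
\omega(\rho)\le\omega_f(r)+\frac43\Big[\big(\omega(r)-\omega_f(r)\big)_++2\lambda r\Big]\exp\bigg\{-\frac1\gamma\int_\rho^r\delta(s)\frac{ds}s\bigg\}.
\end{equation}
\end{theorem}

Under \eqref{wiener}, letting $\rho\to0$ and then $r\to0$ shows that $\omega(\rho)\to0$. If $\delta$ is bounded below and $f$ is H\"older continuous, the choice $r=\sqrt\rho$ shows that $\omega(\rho)$ decays like a power of $\rho$.

\begin{remark}
An inclusion like \eqref{inclusion} forces the reference cylinder to depend on $\omega_0$. In \cite[Section 5.2]{CHS} its radius is chosen in terms of $\delta$, $t_o$, $R_o$, $a_o$ and the suprema of the truncations of $u$ at the extreme values of $f$. Here $\rho_1$ and $\rho_2$ depend on the solution only through $M$ and $\omega_0$, and $f$ merely decides which of the two is used. Both can be taken arbitrarily small. This is the case of interest, since the estimate of \cite{CHS} holds trivially with $\rho_0=1$ and $\hat\gamma=2M$.
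\end{remark}

\subsection{The Method}
After normalization we deal with a non-negative supersolution $w$, equal to a large constant $\mu$ outside the domain. We must show that $w\ge1$ when $\mu\delta$ is large. The main step is Lemma \ref{key}: if the set $\{w>1\}$ is small, then $\mu\delta$ is bounded. To prove it, we show that an integral of $\min\{w,l\}$ grows only by a summable amount each time $l$ is doubled, so that it stays bounded up to $l=\mu$. This induction removes the need for the weak Harnack and reverse H\"older inequalities; we have not found it in the literature. Moreover, the boundary acts at all times, so the bound $w\ge1$ is available on every time interval of the right length. Hence no decay estimate and no selection of radii are needed.

The other ingredients are known. Bounding the capacity by the energy of a truncation, with the help of negative powers, is the method of \cite{GZ}, also followed in \cite{GL,CHS}. The passage from truncated energies to the measure of level sets is familiar from equations with measure data \cite{BG} and from the summability of supersolutions \cite{KL}. Lemma \ref{mass} is De Giorgi's lemma in the form of \cite{DB}. Lemma \ref{log} combines the persistence of level sets \cite{DGV} with Moser's logarithmic estimate \cite{Mo}. The control of the phase within the radius $\bar R$, and the separate treatment of levels smaller than the radius, are taken from \cite{CHS}. All of these steps are proved below.

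\subsection*{Structure of the paper}
Section \ref{notation} fixes the notation. Section \ref{prelim} states the energy inequality and draws two standard consequences from it. Section \ref{geometry} contains the capacity estimate and the reduction of the supremum. The theorems are proved in Section \ref{proofs}, and the energy inequality is verified in the Appendix.

\section{Notation}\label{notation}

\begin{itemize}
\item \emph{Constants.} The letter $\gamma$ denotes positive constants that depend only on the data and may vary from one occurrence to the next. The constants $\gamma_i$ and $\nu_i$ also depend only on the data, but stay fixed. None of them depends on $a_o$.
\item \emph{Geometry.} Balls $B_\sigma$ without a specified center are centered at the origin, and $D_\sigma=B_\sigma\times(0,\sigma)$. A cut-off function is a $C^1$ function with values in $[0,1]$ that vanishes for $x$ outside a compact subset of $B_4$.
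\item \emph{Levels.} We write $w_l=\min\{w,l\}$. Suprema, infima and oscillations of measurable functions are essential ones.
\end{itemize}

\section{Preliminaries}\label{prelim}

\subsection{Definition of solution}
A weak solution to \eqref{pb} is a function $u\in C(0,T;L^2(\Omega))\cap L^q(0,T;W^{1,q}(\Omega))$ such that $(u-f)(\cdot,t)\in W_o^{1,q}(\Omega)$ for a.e.\ $t$, and
\begin{equation}\label{weak}
\int_\Omega\Big(\partial_t[u]_h\,\psi+[\A(x,t,\nabla u)]_h\cdot\nabla\psi\Big)dx=0
\end{equation}
for all $\psi\in W_o^{1,q}(\Omega)$, $h>0$ and a.e.\ $t\in(0,T-h)$. Here $[\,\cdot\,]_h$ is the mean over the time interval $(t,t+h)$. This is the usual Steklov form of the weak formulation; see \cite[Chapter II]{DB}.

\subsection{Classical inequalities}
Let $B$ be a ball, $I$ an interval and $e\in\{1,2\}$. If $v(\cdot,t)\in W_o^{1,m}(B)$ for a.e.\ $t\in I$, then \cite[Chapter I, Proposition 3.1]{DB}
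\begin{equation}\label{sobolev}
\iint_{B\times I}|v|^{m(1+\frac eN)}\,dxdt\le\gamma\bigg(\iint_{B\times I}|\nabla v|^m\,dxdt\bigg)\bigg(\sup_I\int_B|v|^e\,dx\bigg)^{\frac mN}.
\end{equation}
If $v\in W^{1,m}(B_3)$ vanishes on a set of measure at least $c>0$, Poincar\'e's inequality gives
\begin{equation}\label{poincare}
\int_{B_3}|v|^m\,dx\le\gamma(c)\int_{B_3}|\nabla v|^m\,dx.
\end{equation}
Finally,
\begin{equation}\label{doubling}
0\le\delta\le1,\qquad\text{and}\qquad\delta(s)\le\gamma\,\delta(r)\quad\text{for }r/4\le s\le r.
\end{equation}
Indeed, a competitor for $\overline{B_r(x_o)}\setminus\Omega$ in $B_{2r}(x_o)$ can be cut off between the radii $s$ and $2s$. By Poincar\'e's inequality its energy grows at most by a factor $\gamma$, and the denominators of $\delta(s)$ and $\delta(r)$ are comparable by scaling.

\subsection{Energy Inequality and Critical Mass Lemma}
We call $g:[0,\mu]\to[0,\infty)$ a \emph{profile} if it is Lipschitz, convex, of class $C^1$ where it is positive, and $g(\mu)=0$. A profile is non-increasing, and convexity gives $g\le\mu|g'|$ where $g>0$. The following class collects all that we use about the equation. The constant $\gamma_0$ will be fixed in Lemma \ref{normal}.

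\begin{definition}
Let $\mu\ge1$, $\delta\in[0,1]$ and let $I$ be a compact interval. A function $w\in C(I;L^2(B_4))\cap L^m(I;W^{1,m}(B_4))$ with $0\le w\le\mu$ belongs to $\E(\mu,\delta,I)$ if it has the following two properties.

(i) For every profile $g$, every $G$ with $G'=-g$, every cut-off function $\zeta$ and every $[t_1,t_2]\subset I$,
\begin{multline}\label{energy}
\int_{B_4}G(w)\zeta^q\,dx\bigg|_{t_1}^{t_2}+\frac1{\gamma_0}\iint|g'(w)|\,|\nabla w|^m\zeta^q\,dxdt\\
\le\iint G(w)\,\partial_t\zeta^q\,dxdt+\gamma_0\big(1+\|\nabla\zeta\|_\infty\big)^q\iint_{\{\zeta>0\}}\bigg(g(w)+\frac{g(w)^m}{|g'(w)|^{m-1}}\bigg)dxdt.
\end{multline}
The double integrals are taken within $B_4\times(t_1,t_2)$, and the quotient is zero where $g(w)=0$.

(ii) For a.e.\ $t\in I$ and every non-negative $\psi\in C_o^1(B_2)$ with $\psi=1$ on $\overline{B_1}$,
\begin{equation}\label{cap}
\int_{B_2}|\nabla(\psi w)(x,t)|^m\,dx\ge\mu^m\delta^{m-1}\,\C_m(\overline{B_1};B_2).
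\end{equation}
\end{definition}

The class is stable under translation and restriction in time. Moreover,
\begin{equation}\label{scaling}
w\in\E(\mu,\delta,I),\quad1\le k\le\mu\qquad\Longrightarrow\qquad k^{-1}w(x,k^{2-m}t)\in\E(\mu/k,\delta,k^{m-2}I).
\end{equation}
To see this, apply \eqref{energy} with the profile $g(\cdot/k)$ and divide by $k$. Every term keeps its form, except that the summand $g$ in the last integral acquires the factor $k^{1-m}\le1$. Property (ii) is homogeneous.

\begin{lemma}[Critical mass]\label{mass}
There is $\nu_0>0$ such that, if $w\in\E(\mu,\delta,[-2,0])$ with $\mu\ge2$ and
\begin{equation}\label{small}
\big|\{w<2\}\cap(B_2\times(-2,0))\big|\le\nu_0,
\end{equation}
then $w\ge1$ a.e.\ in $B_1\times(-1,0)$.
\end{lemma}

\begin{proof}
Let $l_j=1+2^{-j}$, $P_j=B_{l_j}\times(-l_j,0)$ and $Y_j=|\{w<l_j\}\cap P_j|$. Take $\zeta$ equal to $1$ on $P_{j+1}$ and vanishing outside $P_j$ for $t<0$, with $|\nabla\zeta|+|\partial_t\zeta|\le\gamma2^j$. Use \eqref{energy} with $g(w)=(l_j-w)_+$ and $G=g^2/2$. For $v=g(w)\zeta^q$ this gives
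\[
\sup_{-l_j<t<0}\int_{B_{l_j}}v^2\,dx+\iint_{P_j}|\nabla v|^m\,dxdt\le\gamma2^{jq}Y_j.
\]
Since $v\ge2^{-j-1}$ on $\{w<l_{j+1}\}\cap P_{j+1}$, inequality \eqref{sobolev} with $e=2$ yields $Y_{j+1}\le\gamma^{j+1}Y_j^{1+m/N}$ for some $\gamma>1$. If $Y_0\le\nu_0:=\gamma^{-N/m-N^2/m^2}$, induction gives $Y_j\le\gamma^{-jN/m}Y_0\to0$.
\end{proof}

\subsection{A logarithmic estimate}
When \eqref{small} fails, $w$ is seldom large during some interval of time.

\begin{lemma}\label{log}
There is $\eta\in(0,1]$, depending only on the data, with the following property. If $w\in\E(\mu,\delta,[-3,0])$ with $\mu\ge3$ and \eqref{small} fails, then there is an interval $J\subset[-3,0]$ of length $\eta$ such that
\begin{equation}\label{tail}
\big|\{w>k\}\cap(B_3\times J)\big|\le\gamma\Big(\log\frac{1+k}4\Big)^{-m}\qquad\text{for all }k>3.
\end{equation}
\end{lemma}

\begin{proof}
There is $t_*\in(-2,0)$ with $|\{w(\cdot,t_*)<2\}\cap B_2|>\nu_0/2$. Use \eqref{energy} on $[t,t_*]$ with $g(w)=(3-w)_+$, $G=g^2/2$ and a time-independent $\zeta\in C_o^1(B_3)$ equal to $1$ on $B_2$. We find
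\[
\frac{\nu_0}2\le\int_{B_3}(3-w(x,t_*))_+^2\zeta^q\,dx\le9\,|\{w(\cdot,t)<3\}\cap B_3|+\gamma(t_*-t).
\]
With $\eta=\min\{1,\nu_0/(4\gamma)\}$ and $J=[t_*-\eta,t_*]$ it follows that
\begin{equation}\label{slices}
|\{w(\cdot,t)<3\}\cap B_3|\ge\nu_0/36\qquad\text{for all }t\in J.
\end{equation}
Next take $g(w)=(1+w)^{1-m}-(1+\mu)^{1-m}$ and $G(w)=\int_w^\mu g$. Then $0\le G\le1/(m-2)$, $|g'(w)|=(m-1)(1+w)^{-m}$, and the last integrand in \eqref{energy} is at most $2$. With a time-independent $\zeta$ equal to $1$ on $B_3$, we obtain
\[
\iint_{B_3\times J}|\nabla\log(1+w)|^m\,dxdt\le\gamma.
\]
By \eqref{slices}, inequality \eqref{poincare} applies to $v=(\log\frac{1+w}4)_+$ for a.e.\ $t\in J$. Hence $\iint_{B_3\times J}v^m\,dxdt\le\gamma$, and Chebyshev's inequality gives \eqref{tail}.
\end{proof}

\section{Geometric Setting and Auxiliary Results}\label{geometry}

\subsection{Geometric setting}\label{setting}
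Fix $R<\bar R$. Let $v$ be one of the truncations
\begin{equation}\label{trunc}
(u-k^+)_+\quad\text{with }k^+\ge\sup_{Q_R\cap S_T}f,\qquad\qquad(k^--u)_+\quad\text{with }k^-\le\inf_{Q_R\cap S_T}f,
\end{equation}
where $|k^\pm|\le M$. We extend $v$ by zero to $Q_R\setminus\Omega_T$ and set $V(r)=\sup_{Q_r}v\le2M$. The next lemma is the only place where the double-phase structure is used. It is a direct computation, carried out in the Appendix.

\begin{lemma}\label{normal}
Let $4r\le R$, $\lambda r\le\kappa\le V(4r)$ and $\bar t\in(t_o-r^2,t_o)$. Then $\theta:=r^m\kappa^{2-m}/b\le r^2$, and
\[
w(y,\tau)=\frac{V(4r)-v(x_o+ry,\bar t+\theta\tau)}\kappa
\]
belongs to $\E(V(4r)/\kappa,\delta(r),[-3,0])$, with a constant $\gamma_0$ depending only on the data.
\end{lemma}

\subsection{Capacity estimates}
We come to the main step.

\begin{lemma}\label{key}
There are $\nu_1>0$ and $\gamma_1\ge1$ such that, for every $w\in\E(\mu,\delta,[0,3])$,
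\[
|\{w>1\}\cap D_3|\le\nu_1\qquad\Longrightarrow\qquad\mu\delta\le\gamma_1.
\]
\end{lemma}

\begin{proof}
Let $\alpha=(m-1)(1+\frac1N)$. For $1\le l\le\mu$ and $1\le\sigma\le3$ define
\[
X(l,\sigma)=\iint_{D_\sigma}(1+w_l)^\alpha\,dxdt.
\]

\smallskip\noindent\textbf{Step 1. The energy of a truncation.}
Let $1\le\sigma<\sigma'\le3$ and $d=\sigma'-\sigma\le1$. Take $\zeta$ equal to $1$ on $\overline{D_\sigma}$, compactly supported in $B_{\sigma'}$ in space, vanishing for $t\ge\sigma'$, and with $|\nabla\zeta|+|\partial_t\zeta|\le\gamma/d$. Choose
\[
g(w)=\Big(1-\frac wl\Big)_++\Big((1+w)^{-\frac1N}-(1+l)^{-\frac1N}\Big)_+,\qquad G(w)=-\int_0^wg.
\]
This profile vanishes for $w\ge l$, while for $w<l$
\[
1-\frac wl\le g(w)\le2,\qquad|g'(w)|=\frac1l+\frac1N(1+w)^{-1-\frac1N}.
\]
Thus $w_l/2\le-G(w)\le2w_l$, and the last integrand in \eqref{energy} is at most $\gamma(1+w_l)^\alpha$. Apply \eqref{energy} with $t_2=\sigma'$ and any $t_1\in[0,\sigma')$. Its first term is then $\int_{B_4}(-G(w))\zeta^q\,dx$, evaluated at time $t_1$. Using $|g'|\ge1/l$ on $[0,l)$, and $w_l^m\le l(1+w_l)^\alpha$ for the term where the gradient falls on $\zeta^q$, we get
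\begin{equation}\label{step1}
\sup_{0<t<\sigma'}\int_{B_{\sigma'}}w_l\zeta^q\,dx+\frac1l\iint_{D_{\sigma'}}|\nabla(w_l\zeta^q)|^m\,dxdt\le\gamma d^{-q}X(l,\sigma').
\end{equation}

\smallskip\noindent\textbf{Step 2. Doubling the level.}
By \eqref{step1} and \eqref{sobolev} with $e=1$,
\[
l^{m+\frac mN}\,|\{w>l\}\cap D_\sigma|\le\gamma\,l\,\big(d^{-q}X(l,\sigma')\big)^{1+\frac mN}.
\]
Let $l\le l'\le\min\{2l,\mu\}$. Then $w_{l'}=w_l$ on $\{w\le l\}$, and $1+w_{l'}\le3l$ everywhere. Since $\alpha+1-m-\frac mN=-\frac1N$, we conclude that
\begin{equation}\label{step2}
X(l',\sigma)\le X(l,\sigma')+(3l)^\alpha|\{w>l\}\cap D_\sigma|\le X(l,\sigma')+\gamma\,l^{-\frac1N}\big(d^{-q}X(l,\sigma')\big)^{1+\frac mN}.
\end{equation}

\smallskip\noindent\textbf{Step 3. Reaching the level $\mu$.}
Define $\beta\in(0,1)$ by $\beta^{q(1+m/N)}=2^{-1/(2N)}$. For $L\ge1$ to be chosen, set
\[
l_j=\min\{2^jL,\mu\},\qquad\sigma_j=2+\beta^j,\qquad X_j=X(l_j,\sigma_j),
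\]
and let $n$ be the first index with $l_n=\mu$. For $j<n$, inequality \eqref{step2} with $d=(1-\beta)\beta^j$ reads
\begin{equation}\label{step3}
X_{j+1}\le X_j+\gamma L^{-\frac1N}2^{-\frac j{2N}}X_j^{1+\frac mN},
\end{equation}
with $\gamma$ independent of $L$. Put $E=2^\alpha|D_3|+1$, and fix first $L$ and then $\nu_1$ so that
\[
\gamma L^{-\frac1N}(2E)^{1+\frac mN}\sum_{j\ge0}2^{-\frac j{2N}}\le E,\qquad\nu_1=(1+L)^{-\alpha}.
\]
The hypothesis gives $X_0\le2^\alpha|D_3|+(1+L)^\alpha\nu_1=E$. Summing \eqref{step3}, we find by induction that $X_j\le2E$ for all $j\le n$. In particular $X(\mu,2)\le2E$.

Finally, use \eqref{step1} with $l=\mu$, $\sigma=1$, $\sigma'=2$, and \eqref{cap} with $\psi=\zeta^q(\cdot,t)$ for $0<t<1$. This gives
\[
(\mu\delta)^{m-1}\,\C_m(\overline{B_1};B_2)\le\frac1\mu\iint_{D_2}|\nabla(w\zeta^q)|^m\,dxdt\le\gamma E.\qedhere
\]
\end{proof}

\begin{lemma}\label{positive}
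There is $\gamma_2\ge2$ such that, if $w\in\E(\mu,\delta,[-3,0])$ and $\mu\delta\ge\gamma_2$, then $w\ge1$ a.e.\ in $B_1\times(-1,0)$.
\end{lemma}

\begin{proof}
Let $\eta$ be as in Lemma \ref{log}. Fix an integer $n$ so large that $k=(3n/\eta)^{1/(m-2)}$ exceeds $3$ and makes the right-hand side of \eqref{tail} at most $\nu_1\eta/3$. Set $\gamma_2=2k\gamma_1$, so that $\mu\ge\gamma_2>k>3$.

Suppose the conclusion is false. By Lemma \ref{mass}, condition \eqref{small} fails. Split the interval $J$ of Lemma \ref{log} into $n$ intervals of length $\eta/n=3k^{2-m}$. One of them, say $J'$, satisfies
\[
|\{w>k\}\cap(B_3\times J')|\le\frac{\nu_1\eta}{3n}=\nu_1k^{2-m}.
\]
By \eqref{scaling}, the function $k^{-1}w(x,\inf J'+k^{2-m}t)$ lies in $\E(\mu/k,\delta,[0,3])$, and it satisfies the hypothesis of Lemma \ref{key}. Hence $\mu\delta\le k\gamma_1<\gamma_2$, a contradiction.
\end{proof}

\subsection{Reduction of the supremum}
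We return to the setting of Section \ref{setting}.

\begin{corollary}\label{reduction}
For $0<4r\le R$,
\begin{equation}\label{red}
V(r)+\lambda r\le\Big(1-\frac{\delta(r)}{\gamma_2}\Big)\big(V(4r)+4\lambda r\big).
\end{equation}
\end{corollary}

\begin{proof}
Let $\kappa=\delta(r)V(4r)/\gamma_2$. If $\kappa\ge\lambda r$, Lemmas \ref{normal} and \ref{positive} give $v\le V(4r)-\kappa$ a.e.\ in $B_r(x_o)\times(\bar t-\theta,\bar t)$, for every $\bar t\in(t_o-r^2,t_o)$. Countably many of these cylinders cover $Q_r$ up to a null set, so $V(r)\le V(4r)-\kappa$. If $\kappa<\lambda r$, we simply use $V(r)\le V(4r)$. In both cases
\[
V(r)+\lambda r\le V(4r)-\kappa+2\lambda r,
\]
and \eqref{red} follows because $1-\delta(r)/\gamma_2\ge1/2$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{local}}\label{proofs}

\subsection{The Iteration: proof of Theorem \ref{local}}
We may assume $\omega(r)>\omega_f(r)$, since otherwise \eqref{localest} is obvious. In this paragraph the extrema of $u$ and $f$ are taken over $Q_r\cap\Omega_T$ and $Q_r\cap S_T$. Translate the interval $[\inf f,\sup f]$ by the least amount that places it inside $[\inf u,\sup u]$, and call the result $[k^-,k^+]$. Then $k^+\ge\sup f$ or $k^+=\sup u$, and likewise $k^-\le\inf f$ or $k^-=\inf u$. So each of $(u-k^+)_+$ and $(k^--u)_+$ either is of the form \eqref{trunc} with $R=r$, or vanishes in $Q_r$. Their suprema $V^\pm$ satisfy
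\begin{equation}\label{split}
V^+(r)+V^-(r)=\omega(r)-\omega_f(r),\qquad\omega(\rho)\le\omega_f(r)+V^+(\rho)+V^-(\rho).
\end{equation}

Let $r_j=4^{-j}r$, and choose $n\ge0$ with $r_{n+1}<\rho\le r_n$. Iterating \eqref{red}, which also holds for a vanishing truncation, we obtain
\[
V^\pm(\rho)\le V^\pm(r_n)\le\big(V^\pm(r)+\lambda r\big)\exp\bigg\{-\frac1{\gamma_2}\sum_{j=1}^n\delta(r_j)\bigg\}.
\]
By \eqref{doubling}, there is $\gamma_3$ such that
\[
\int_\rho^r\delta(s)\frac{ds}s\le\log4+\sum_{j=1}^n\int_{r_{j+1}}^{r_j}\delta(s)\frac{ds}s\le\log4+\gamma_3\sum_{j=1}^n\delta(r_j).
\]
Take $\gamma=\max\{5,\gamma_2\gamma_3\}$. Since $4^{1/5}<4/3$, these two estimates and \eqref{split} give \eqref{localest}.\qed

\subsection{Choice of the Radius: proof of Theorem \ref{main}}
Let $\gamma$ be the constant of Theorem \ref{local}. The radius $\rho_2$ exists by \eqref{wiener}, and $2\lambda\rho_i\le\omega_0/8$ for $i=1,2$. If $\omega_f(\rho_1)\ge\omega_0/2$, we take $\rho_0=\rho_1$. Otherwise we take $\rho_0=\rho_2$, and \eqref{localest} gives
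\[
\omega(\rho_2)\le\frac{\omega_0}2+\frac43\cdot\frac{9\omega_0}8\cdot\frac1{12}=\frac{5\omega_0}8.
\]
In both cases
\[
\big(\omega(\rho_0)-\omega_f(\rho_0)\big)_++2\lambda\rho_0\le\frac{5\omega_0}8+\frac{\omega_0}8=\frac{3\omega_0}4,
\]
so \eqref{localest} with $r=\rho_0$ yields \eqref{mainest}. Finally, $\rho\le\rho_0\le\omega_0$ implies $\rho^m\omega_0^{2-m}\le\rho^2$, which gives \eqref{inclusion}.\qed

\section{Appendix}

\subsection{Proof of Lemma \ref{normal}}
It suffices to treat $v=(u-k^+)_+$. The other case follows on replacing $u$, $f$ and $\A(x,t,\xi)$ by $-u$, $-f$ and $-\A(x,t,-\xi)$.

\smallskip\noindent\textbf{Step 1. The phase and the scaling.}
In $Q_{4r}$ we have
\begin{equation}\label{growth}
\varphi(x,t,s)\ge\tfrac12bs^m\quad\text{for }s\ge0,\qquad\varphi(x,t,s)\le\gamma bs^m\quad\text{for }\lambda\le s\le2M/r.
\end{equation}
Indeed, if $a_o=0$, then \eqref{phase} gives $as^{q-p}\le A_o(8M)^{q-p}$ for $s\le2M/r$. If $a_o>0$, then $a_o/2\le a\le3a_o/2$ by the choice of $\bar R$, and $s^p\le a_os^q$ for $s\ge\lambda$.

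Moreover $b\lambda^{m-2}\ge1$. This is clear if $b\ge1$, and for $b=a_o<1$ it follows from $q-2>q-p$. Hence $\theta=r^2(\kappa/r)^{2-m}/b\le r^2$, and $[\bar t-3\theta,\bar t\,]$ lies in the interior of the time interval of $Q_{4r}$.

Put $x=x_o+ry$, $t=\bar t+\theta\tau$, $\Omega'=(\Omega-x_o)/r$ and $\mu=V(4r)/\kappa$. From now on gradients are taken in $y$, unless marked otherwise. The function $U=(u-k^+)/\kappa$ solves $\partial_\tau U=\dive F$ for $y\in\Omega'$, where $F=\frac\theta{\kappa r}\A(x,t,\nabla_xu)$, and $w=\mu-U_+$ there. Set $H(s)=\varphi(x,t,\kappa s/r)/(b(\kappa/r)^m)$. By \eqref{structure} and \eqref{growth},
\begin{equation}\label{H}
\begin{gathered}
F\cdot\nabla U\ge C_1H(|\nabla U|),\qquad|F|\le C_2H(|\nabla U|)/|\nabla U|,\\
H(s)\ge s^m/2\quad\text{for }s\ge0,\qquad H(s)\le\gamma s^m\quad\text{for }1\le s\le\mu.
\end{gathered}
\end{equation}

\smallskip\noindent\textbf{Step 2. Boundary values and property (ii).}
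We use two elementary facts \cite[Chapter 1]{HKM}. A function in $W^{1,q}(\Omega)$ belongs to $W_o^{1,q}(\Omega)$ if it tends to zero at every point of $\partial\Omega$, or if it lies between zero and a function of $W_o^{1,q}(\Omega)$. For non-negative $\psi\in C_o^1(B_{4r}(x_o))$ we have
\[
0\le\psi v\le\psi(u-f)_++\psi(f-k^+)_+,
\]
and the last term is continuous on $\overline\Omega$ and vanishes on $\partial\Omega$. Thus $\psi v\in W_o^{1,q}(\Omega)$ for a.e.\ time in $Q_{4r}$. The same argument applies to $\psi([u]_h-k^+)_+$ for small $h$ and $t\in[\bar t-3\theta,\bar t\,]$. It follows that $w$ has the required regularity, and that $\nabla w=-\nabla U$ on $\{w<\mu\}$ and $\nabla w=0$ a.e.\ elsewhere.

Now let $\psi$ be as in \eqref{cap}. For a.e.\ $\tau$, the function $\psi(\mu-w)/\mu$ is a limit in $W^{1,m}$ of functions $\psi_i\in C_o^\infty(\Omega'\cap B_2)$. The functions $\psi-\psi_i\in C_o^1(B_2)$ equal $1$ on $\overline{B_1}\setminus\Omega'$ and converge to $\psi w/\mu$. By mollification, $C_o^1$ functions are admissible for the capacity. Therefore
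\[
\int_{B_2}|\nabla(\psi w)|^m\,dy\ge\mu^m\,\C_m(\overline{B_1}\setminus\Omega';B_2)=\mu^m\delta(r)^{m-1}\,\C_m(\overline{B_1};B_2).
\]

\smallskip\noindent\textbf{Step 3. Property (i).}
Adding a constant to $G$ changes both sides of \eqref{energy} by the same amount, so we may assume $G(\mu)=0$. Then all the integrands vanish for $y\notin\Omega'$. Since $g$ is Lipschitz and $g(\mu)=0$, Step 2 shows that $g(\mu-([U]_h)_+)\zeta^q$ is admissible in the rescaled form of \eqref{weak}. The derivative of $z\mapsto G(\mu-z_+)$ is $g(\mu-z_+)$. Integrating in time, letting $h\to0$ and using \eqref{H}, we obtain
\begin{multline}\label{tested}
\int_{B_4}G(w)\zeta^q\,dy\bigg|_{t_1}^{t_2}+C_1\iint|g'(w)|H(|\nabla w|)\zeta^q\,dyd\tau\\
\le\iint G(w)\,\partial_\tau\zeta^q\,dyd\tau+\iint qC_2\Lambda\,g(w)\,\zeta^{q-1}\frac{H(|\nabla w|)}{|\nabla w|}\,dyd\tau,
\end{multline}
where $\Lambda=1+\|\nabla\zeta\|_\infty$.

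We estimate the last integrand at a point where $g(w)\zeta>0$. Let $\ell=\max\{1,g(w)/|g'(w)|\}$, so that $1\le\ell\le\mu$, and let $c=\max\{1,2qC_2/C_1\}$. If $|\nabla w|\ge c\Lambda\ell/\zeta$, the integrand is at most $\frac12C_1|g'(w)|H(|\nabla w|)\zeta^q$, which is absorbed on the left. Otherwise, since $H(s)/s$ is a non-negative combination of $s^{p-1}$ and $s^{q-1}$,
\[
\frac{H(|\nabla w|)}{|\nabla w|}\le\Big(\frac{c\Lambda}\zeta\Big)^{q-1}\frac{H(\ell)}\ell\le\gamma\Big(\frac\Lambda\zeta\Big)^{q-1}\ell^{m-1}.
\]
In this case the integrand is at most
\[
\gamma\Lambda^qg(w)\,\ell^{m-1}\le\gamma\Lambda^q\bigg(g(w)+\frac{g(w)^m}{|g'(w)|^{m-1}}\bigg).
\]
Inserting these bounds in \eqref{tested} and using $H(s)\ge s^m/2$, we arrive at \eqref{energy}.\qed

\end{document}
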